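\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem*{IntroThm}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\title[Type $\F_\infty$ for quasi-automorphism groups]{A short proof of type $\F_\infty$ for the quasi-automorphism groups of the binary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nucinkis and St.~John-Green that the groups $QF$, $\tilde QT$, and $\tilde QV$ are of type $\F_\infty$. The same proof covers $QT$ and $QV$, which were first treated by Audino, Aydel, and Farley. The connectivity required by Brown's criterion comes from a straight-line homotopy, obtained by deleting a point from the cycles of a permutation. We also recover explicit finite presentations for $QF$, $\tilde QT$, and $\tilde QV$.
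\end{abstract}

\maketitle

\section{Introduction}

Thompson's groups $F$, $T$, and $V$ are of type $\F_\infty$: each has a classifying space with finitely many cells in every dimension. This is due to Brown and Geoghegan \cite{BG} for $F$ and to Brown \cite{Brown} for $T$ and $V$. Many relatives of these groups share the property. The usual proof builds a complex of expansions for the group in question and estimates the connectivity of its descending links.

One such relative is $QV$, the group of permutations of the vertices of the infinite rooted binary tree which respect left and right children at all but finitely many vertices. Adding an isolated vertex $\zeta$ to the tree gives a larger group $\tilde QV$. Both groups map onto $V$ through their action on the ends of the tree. The preimages of $F$ and $T$ in $QV$ are called $QF$ and $QT$, and the preimage of $T$ in $\tilde QV$ is called $\tilde QT$.

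Nucinkis and St.~John-Green \cite{NS} showed that $QF$, $\tilde QT$, and $\tilde QV$ are of type $\F_\infty$ and computed finite presentations; they attribute the case of $QF$ to Lehnert \cite{Lehnert}. They asked whether $QT$ and $QV$ are finitely presented. Audino, Aydel, and Farley \cite{AAF} answered this by using diagram groups and $\mathrm{CAT}(0)$ cube complexes to obtain type $\F_\infty$ for all five groups. This note gives a new proof of that statement.

\begin{IntroThm}
The groups $QF$, $QT$, $QV$, $\tilde QT$, and $\tilde QV$ are of type $\F_\infty$.
\end{IntroThm}

All five groups act on one complex, the full simplex on the set of finitely supported permutations. We filter it by the subcomplexes $X_m$ whose simplices are the sets of permutations which agree outside some set of at most $m$ points. Deleting a given point from its cycle in every permutation maps $X_m$ to itself, and this map is linearly homotopic to the inclusion in $X_{m+2}$. Finitely many deletions send any finite subcomplex to the identity permutation. That is the entire connectivity argument.

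We quote two substantial results, both from \cite{Brown}: Brown's criterion, and type $\F_\infty$ for $F$, $T$, and $V$. The latter is also an input in \cite{NS}. No result about quasi-automorphism groups is assumed.

Section \ref{sec:groups} describes the groups and Section \ref{sec:Finfty} proves the theorem. Section \ref{sec:pres}, which is not needed for that proof, derives finite presentations for $QF$, $\tilde QT$, and $\tilde QV$. Section \ref{sec:other} compares the argument with earlier ones and records where its ingredients come from.

\begin{Remark}[Notation]
Groups act on the left, and $g^h=h^{-1}gh$. For a set $Z$, the group of \emph{finitely supported} permutations of $Z$ is $\Sym(Z)$. The transposition of $a$ and $b$ is $(a\ b)$, and $(a\ a)=\id$.
\end{Remark}

\section{Describing \texorpdfstring{$QF$, $QT$, $QV$, $\tilde QT$, and $\tilde QV$}{the five groups}}\label{sec:groups}

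\subsection{The groups \texorpdfstring{$F$, $T$, and $V$}{F, T, and V}}\label{subsec:FTV}
The vertices of the binary tree are the finite words $w\in\{0,1\}^*$. Assign intervals to them as follows: the empty word $\varepsilon$ has $I_\varepsilon=(0,1]$, and $I_{w0}$ and $I_{w1}$ are the left and right halves of $I_w$, each open on the left and closed on the right. For words $u$ and $v$, let $u\to v$ denote the increasing affine bijection from $I_u$ to $I_v$.

The group $V$ consists of the bijections of $(0,1]$ made up of finitely many maps $u\to v$. The subgroup $T$ consists of those which induce homeomorphisms of $\RR/\ZZ$, and it contains all dyadic rotations. The stabiliser of $1$ in $T$ is $F$. For every $n$, the group $F$ is transitive on increasing $n$-tuples of dyadic rationals in $(0,1)$ \cite[Lemma 4.2]{CFP}.

Let $U$ be a non-empty finite union of intervals $I_w$, and let $V(U)$ and $F(U)$ be the subgroups of $V$ and $F$ which fix every point outside $U$. Partition $U$ and $(0,1]$ into equally many intervals $I_w$ and match these from left to right. Conjugation by the resulting bijection shows that $V(U)\cong V$, and that $F(U)\cong F$ when $U$ is an interval.

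Finally, let $\alpha_w\in F(I_w)$ be the element
\[
 \alpha_w:\qquad w0\to w00,\qquad w10\to w01,\qquad w11\to w1 .
\]

\subsection{The group \texorpdfstring{$\tilde QV$}{tQV} and its subgroups}
Let $Z=\{0,1\}^*\cup\{\zeta\}$. By definition, $\tilde QV$ consists of the bijections $g$ of $Z$ such that
\begin{equation}\label{eq:quasi}
 g(w0)=g(w)0\quad\text{and}\quad g(w1)=g(w)1
\end{equation}
for all but finitely many words $w$, and $QV$ is the stabiliser of $\zeta$.

Identify each word $w$ with the midpoint of $I_w$, and $\zeta$ with the number $1$. Then $Z$ is the set of dyadic rationals in $(0,1]$, so $V$ acts on $Z$. This gives the splitting found in \cite{BMN,NS}.

\begin{Lemma}\label{lem:split}
We have $\tilde QV=\Sym(Z)\rtimes V$ and $\tilde QT=\Sym(Z)\rtimes T$. For $H\in\{F,T,V\}$, the group $QH$ is the stabiliser of $\zeta$ in $\Sym(Z)\rtimes H$.
\end{Lemma}

\begin{proof}
The map $u\to v$ sends the vertex $uw$ to the vertex $vw$, so $V\le\tilde QV$. The subgroup $\Sym(Z)$ is normal in $\tilde QV$, and it meets $V$ trivially because a non-trivial element of $V$ moves infinitely many dyadic rationals.

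Given $g\in\tilde QV$, choose $n$ so that \eqref{eq:quasi} holds for all words of length at least $n$. Then $g(uw)=g(u)w$ whenever $u$ has length $n$. As $g$ is bijective, the subtrees below these vertices $g(u)$ are disjoint and contain all but finitely many vertices, so the intervals $I_{g(u)}$ partition $(0,1]$. The maps $u\to g(u)$ therefore form an element of $V$ which agrees with $g$ outside a finite subset of $Z$. Hence $\tilde QV=\Sym(Z)\rtimes V$, and the projection to $V$ is the action on ends. The other claims follow by taking preimages.
\end{proof}

\section{Type \texorpdfstring{$\F_\infty$}{F-infinity}}\label{sec:Finfty}

Type $\F_\infty$ is preserved by finite direct products, by ascending HNN-extensions, and by passage to subgroups and overgroups of finite index; see \cite[Chapter 7]{Geoghegan}. We use Brown's criterion in the following form.

\begin{Theorem}[{\cite[Theorems 2.2 and 3.2]{Brown}}]\label{thm:brown}
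Let a group $G$ act on a contractible simplicial complex $X$, with all simplex stabilisers of type $\F_\infty$. Let $X$ be the union of $G$-invariant subcomplexes $X_0\subseteq X_1\subseteq\cdots$, each having finitely many orbits of simplices. Suppose that for each $m$ there is an $m'\ge m$ such that every finite subcomplex of $X_m$ is null-homotopic in $X_{m'}$. Then $G$ is of type $\F_\infty$.
\end{Theorem}

Indeed, the inclusion $X_m\subseteq X_{m'}$ is then trivial on reduced homology and on fundamental groups. The first cited theorem gives type $\FP_\infty$ and the second gives finite presentability, which together amount to type $\F_\infty$.

\subsection{Deleting points from cycles}
In this subsection $Z$ may be any set. Let $X$ be the simplicial complex whose simplices are all the non-empty finite subsets of $\Sym(Z)$. It is a full simplex, so it is contractible. For a simplex $P$, consider the finite set
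\[
 D(P)=\{z\in Z: p(z)\neq q(z)\text{ for some }p,q\in P\}.
\]
The simplices with $|D(P)|\le m$ form a subcomplex $X_m$, and $X=\bigcup_m X_m$.

\begin{Lemma}\label{lem:delete}
Every finite subcomplex of $X_m$ is null-homotopic in $X_{m+2}$.
\end{Lemma}

\begin{proof}
For $a\in Z$ and $p\in\Sym(Z)$, let
\[
 r_a(p)=p\circ\bigl(a\ \ p^{-1}(a)\bigr)
\]
be the result of deleting $a$ from its cycle in $p$. It agrees with $p$ outside $\{a,p^{-1}(a)\}$, and $\supp r_a(p)\subseteq\supp p\setminus\{a\}$. We claim that every simplex $P$ satisfies
\begin{equation}\label{eq:delete}
 |D(r_aP)|\le|D(P)|\qquad\text{and}\qquad |D(P\cup r_aP)|\le|D(P)|+2 .
\end{equation}
Put $B=\{p^{-1}(a):p\in P\}$, so that
\[
 D(P\cup r_aP)\subseteq D(P)\cup\{a\}\cup B .
\]
If $B$ is a single point $b$, this gives the second inequality. The first holds because $r_aP=P\circ(a\ b)$, so $D(r_aP)$ is the image of $D(P)$ under $(a\ b)$. If $B$ has more than one point, then each point of $B$ is sent to $a$ by some members of $P$ but not by all, so $B\subseteq D(P)$. Hence $D(P\cup r_aP)\subseteq D(P)\cup\{a\}$. Since every member of $r_aP$ fixes $a$, it follows that $D(r_aP)\subseteq D(P)$. This proves \eqref{eq:delete}.

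By \eqref{eq:delete}, $r_a$ is a simplicial map $X_m\to X_m$, and the straight-line homotopy from the identity to $r_a$ stays in $X_{m+2}$. Hence every composite $r_{a_n}\cdots r_{a_1}$ maps $X_m$ to itself and is homotopic in $X_{m+2}$ to the inclusion. Given a finite subcomplex $K$, let $a_1,\dots,a_n$ be all the points moved by vertices of $K$. The composite then sends $K$ to the single vertex $\id$.
\end{proof}

\begin{Prop}\label{prop:general}
Let a group $H$ act on a set $Z$. Suppose that
\begin{enumerate}
 \item for every $n$ there are finitely many orbits of $n$-element subsets, and
 \item the pointwise stabiliser $H_E$ of every finite set $E\subseteq Z$, including the empty set, is of type $\F_\infty$.
\end{enumerate}
Then $\Gamma=\Sym(Z)\rtimes H$ is of type $\F_\infty$, and so is the setwise stabiliser $G$ in $\Gamma$ of any finite set $A\subseteq Z$.
\end{Prop}

\begin{proof}
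It suffices to treat $G$, since $A$ may be empty. For $s,p\in\Sym(Z)$ and $h\in H$, put $sh\cdot p=shph^{-1}$. This is an action of $\Gamma$ on $X$ in which the vertex $\id$ has stabiliser $H$. Since $D(sh\cdot P)=hD(P)$, it preserves each $X_m$.

Let $\Gamma$ act diagonally on the pairs $(P,C)$, where $P$ is a simplex of $X_m$ and $C\subseteq Z$ has $|A|$ elements. We show that there are finitely many orbits and that the stabilisers are of type $\F_\infty$. Translating by the inverse of a member of $P$, we may assume that $\id\in P$. Put $E=D(P)\cup C$. Then
\[
 P\subseteq\Sym(E),\qquad C\subseteq E,\qquad |E|\le m+|A| .
\]
By (1) there are finitely many possibilities for $E$ up to the action of $H$, and each accounts for finitely many pairs. So there are finitely many orbits. In the stabiliser of $(P,C)$, the subgroup $L$ fixing the vertex $\id$ has finite index. It lies in $H$, preserves the finite set $E$, and contains $H_E$. Thus $H_E$ has finite index in $L$, and the stabiliser is of type $\F_\infty$ by (2).

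The stabiliser of $P$ in $G$ is the stabiliser of $(P,A)$ in $\Gamma$. Likewise, $P$ and $P'$ lie in one $G$-orbit exactly when $(P,A)$ and $(P',A)$ lie in one $\Gamma$-orbit. Together with Lemma \ref{lem:delete}, this verifies the hypotheses of Theorem \ref{thm:brown} for $G$.
\end{proof}

\subsection{Stabilisers in \texorpdfstring{$F$, $T$, and $V$}{F, T, and V}}
We return to the set $Z$ of dyadic rationals in $(0,1]$. The next lemma is known \cite[\S\S 3--4]{NS}; see also \cite[Appendix A]{BHM}. Our proof keeps the idea from \cite{NS} of using HNN-extensions, but handles one point at a time.

\begin{Lemma}\label{lem:stab}
For $H\in\{F,T,V\}$, the pointwise stabiliser $H_E$ of every finite set $E\subseteq Z$ is of type $\F_\infty$.
\end{Lemma}

\begin{proof}
The groups $F$, $T$, and $V$ themselves are of type $\F_\infty$ \cite[\S 4]{Brown}. The group $F_E$ is the direct product of the groups $F(U)\cong F$, where $U$ runs over the intervals into which $E$ cuts $(0,1]$. For $T$, if $E$ is non-empty we may rotate it so that $1\in E$, and then $T_E=F_E$.

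For $V$ we show, by induction on $|E\cap U|$, that $G=V(U)_E$ is of type $\F_\infty$ for every $U$ as in Section \ref{subsec:FTV}. If $E\cap U$ is empty then $G=V(U)\cong V$. Otherwise take $a\in E\cap U$, and an interval $I_w\subseteq U$ which has right endpoint $a$ and contains no other point of $E$. Put
\[
 t=\alpha_w\in G,\qquad G_k=V(U\setminus I_{w1^k})_E\quad(k\ge1).
\]
The base $2$ logarithm of the slope immediately to the left of $a$ is a homomorphism $G\to\ZZ$ which sends $t$ to $1$. Its kernel consists of the elements which are the identity on some $I_{w1^k}$, so it is the increasing union of the $G_k$. Since $t$ maps $I_{w1^{k+1}}$ onto $I_{w1^k}$, we have $t^{-1}G_kt=G_{k+1}$. Therefore
\[
 G=\Bigl(\,\bigcup_{k\ge0}t^{-k}G_1t^k\Bigr)\rtimes\langle t\rangle
\]
is an ascending HNN-extension of $G_1$. The set $U\setminus I_{w1}$ is non-empty and omits $a$, so $G_1$ is of type $\F_\infty$ by induction. Hence so is $G$.
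\end{proof}

\begin{Theorem}\label{thm:main}
The groups $QF$, $QT$, $QV$, $\tilde QT$, and $\tilde QV$ are of type $\F_\infty$.
\end{Theorem}

\begin{proof}
Let $H\in\{F,T,V\}$. The subgroup $F$ already has at most two orbits of $n$-element subsets of $Z$, distinguished by whether they contain $\zeta$. With Lemma \ref{lem:stab}, this shows that Proposition \ref{prop:general} applies to $H$. By Lemma \ref{lem:split}, the choices $A=\emptyset$ and $A=\{\zeta\}$ give all five groups.
\end{proof}

\section{Finite presentations}\label{sec:pres}

The method in this section is the standard one for semi-direct products, as in \cite[\S 3]{NS}. Using unordered pairs lets us treat the three groups together.

Write $s_{u,v}\in V$ for the involution which interchanges disjoint intervals $I_u$ and $I_v$ affinely and fixes all other points. Put $\alpha=\alpha_\varepsilon$, $\beta=\alpha_1$, and $\delta=s_{0,10}$, and let $\gamma$ be given by $0\to11$, $10\to0$, $11\to10$. By \cite[\S\S 3, 5, 6]{CFP} there are explicit finite presentations
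\[
 F=\langle\alpha,\beta\mid R_F\rangle,\qquad
 T=\langle\alpha,\beta,\gamma\mid R_T\rangle,\qquad
 V=\langle\alpha,\beta,\gamma,\delta\mid R_V\rangle,
\]
where $R_F=\{[\alpha\beta^{-1},\beta^\alpha],\,[\alpha\beta^{-1},\beta^{\alpha^2}]\}$.

Let $\sigma=(\frac14\ \frac12)$, the transposition of the root and its left child. Then
\[
 \sigma^\alpha=(\tfrac12\ \tfrac34),\qquad
 \sigma^{\alpha^2}=(\tfrac34\ \tfrac78),\qquad
 \sigma^{\alpha\beta\alpha^{-1}}=(\tfrac14\ \tfrac34),
\]
so the following words are trivial in $\tilde QV$:
\[
 R_0=\bigl\{\sigma^2,\ [\sigma,\sigma^{\alpha^2}],\ (\sigma\sigma^\alpha)^3,\ \sigma\sigma^\alpha\sigma\sigma^{\alpha\beta\alpha^{-1}}\bigr\}.
\]
Put $Z_F=Z\setminus\{\zeta\}$ and $Z_T=Z_V=Z$. By Lemma \ref{lem:split}, the three groups $\Sym(Z_H)\rtimes H$ are $QF$, $\tilde QT$, and $\tilde QV$.

\begin{Lemma}\label{lem:pres}
Let $H=\langle S\mid R_H\rangle$ be one of the presentations above, and let $Y$ generate the setwise stabiliser of $\{\frac14,\frac12\}$ in $H$. Then
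\[
 \Sym(Z_H)\rtimes H=\langle S,\sigma\mid R_H,\ R_0,\ [\nu,\sigma]\text{ for }\nu\in Y\rangle .
\]
\end{Lemma}

\begin{proof}
Let $G$ be the presented group. For distinct $x,y\in Z_H$, choose $h\in H$ with $h\{\frac14,\frac12\}=\{x,y\}$ and put $\sigma_{x,y}=h\sigma h^{-1}\in G$. The relators $[\nu,\sigma]$ make this independent of $h$, so $g\sigma_{x,y}g^{-1}=\sigma_{gx,gy}$ for $g\in H$. Thus the $\sigma_{x,y}$ generate a normal subgroup $N$ with $G=NH$. It remains to show that the natural surjection $N\to\Sym(Z_H)$ is injective.

Every element of $N$ lies in $N_E=\langle\sigma_{x,y}:x,y\in E\rangle$ for some finite $E\subseteq Z_H$. Conjugating by a rotation if $H\ne F$, we may assume that $\zeta\notin E$. Conjugating $R_0$ by elements of $F$ gives
\[
 \sigma_{x,y}^2=[\sigma_{x,y},\sigma_{z,u}]=(\sigma_{x,y}\sigma_{y,z})^3=1,
 \qquad \sigma_{x,z}=\sigma_{x,y}\sigma_{y,z}\sigma_{x,y}
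\]
for all dyadic $x<y<z<u$ in $(0,1)$. By the last relation, $N_E$ is generated by the $\sigma_{x,y}$ with $x,y$ consecutive in $E$. By the others, these generators satisfy the Coxeter relations of the finite group $\Sym(E)$. So $N_E\to\Sym(E)$ is an isomorphism.
\end{proof}

\subsection{A finite presentation for \texorpdfstring{$QF$}{QF}}

\begin{Theorem}\label{thm:QFpres}
With $\mu=\beta^2\alpha^{-1}\beta^{-1}\alpha\beta^{-1}$, we have
\[
 QF=\langle\alpha,\beta,\sigma\mid R_F,\ R_0,\ [\nu,\sigma]\text{ for }\nu\in Y\rangle,
\]
where
\[
 Y=\{\beta,\ \beta^\alpha,\ \alpha^3\beta^{-1}\alpha^{-2},\ \alpha^2\mu\alpha^{-2},\ \alpha\mu\alpha^{-1},\ \alpha\beta\alpha^{-1}\mu\alpha\beta^{-1}\alpha^{-1}\}.
\]
\end{Theorem}

\begin{proof}
The stabiliser of $\{\frac14,\frac12\}$ is $F(I_1)\times F(I_{00})\times F(I_{01})$, and $F(I_w)=\langle\alpha_w,\alpha_{w1}\rangle$. If $g\in F$ restricts to $u\to v$ then $g\alpha_ug^{-1}=\alpha_v$; in particular $\alpha_{11}=\beta^\alpha$. Composing the maps gives $\alpha_0=\alpha^2\beta^{-1}\alpha^{-1}$, and the same identity inside $I_1$ reads $\alpha_{10}=\mu$. By the conjugation rule, the six words of $Y$ represent $\alpha_1$, $\alpha_{11}$, $\alpha_{00}$, $\alpha_{001}$, $\alpha_{01}$, and $\alpha_{011}$, in that order. Now apply Lemma \ref{lem:pres}.
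\end{proof}

\subsection{Finite presentations for \texorpdfstring{$\tilde QT$ and $\tilde QV$}{tQT and tQV}}

\begin{Theorem}\label{thm:QTVpres}
With $\tau=\sigma^{\alpha\gamma^{-1}}$, $\eta=\delta^\gamma$, and $\kappa=\delta^{\beta^{-1}\eta\alpha^{-1}}$, we have
\begin{align*}
 \tilde QT&=\langle\alpha,\beta,\gamma,\sigma\mid R_T,\ R_0,\ [\nu,\tau]\text{ for }\nu\in\{\beta,\beta^\alpha,\alpha\gamma\}\rangle,\\
 \tilde QV&=\langle\alpha,\beta,\gamma,\delta,\sigma\mid R_V,\ R_0,\ [\nu,\tau]\text{ for }\nu\in\{\beta,\beta^\alpha,\alpha\gamma,\kappa,\kappa^{\eta\beta\eta}\}\rangle.
\end{align*}
\end{Theorem}

\begin{proof}
The element $\gamma\alpha^{-1}$ carries $\{\frac14,\frac12\}$ to $\{\frac12,1\}$. After conjugating the relators $[\nu,\sigma]$ of Lemma \ref{lem:pres}, it suffices to check that the listed elements generate the setwise stabiliser of $\{\frac12,1\}$. The element $\alpha\gamma=s_{0,1}$ interchanges the two points. In $T$ the pointwise stabiliser is $F(I_0)\times F(I_1)$. Its factors are interchanged by $s_{0,1}$, and $F(I_1)=\langle\beta,\beta^\alpha\rangle$. This settles $\tilde QT$.

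In $V$, two steps of the induction in Lemma \ref{lem:stab} show that the pointwise stabiliser is generated by $\alpha_1$, $\alpha_0$, and $V(I_{00}\cup I_{10})$. The group $V$ is generated by $\beta$, $s_{0,1}$, $s_{0,10}$, and $s_{0,11}$, because $\gamma$ is a product of the last two. So $V(I_{00}\cup I_{10})$ is generated by
\[
 \alpha_{10},\qquad s_{00,10},\qquad s_{00,100}=\beta s_{00,10}\beta^{-1},\qquad s_{00,101}.
\]
The elements $\alpha_1$, $\alpha_0$, and $\alpha_{10}$ lie in the stabiliser in $T$. Finally, if $g\in V$ restricts to $u\to u'$ and $v\to v'$ then $gs_{u,v}g^{-1}=s_{u',v'}$. This gives in turn $\eta=s_{10,11}$, $\kappa=s_{00,10}$, and $\kappa^{\eta\beta\eta}=s_{00,101}$.
\end{proof}

\begin{Remark}
Theorem \ref{thm:QFpres} is the presentation in \cite{NS} apart from one sign. The last relator of $R_0$ is printed there with $\sigma^{\alpha\beta^{-1}\alpha^{-1}}$, which in our conventions is $(\frac14\ \frac38)$ and not the intended $(\frac14\ \frac34)$. For $\tilde QT$ and $\tilde QV$, the commutators with the stabiliser of $\frac12$ and $1$ are printed there with $\sigma$; they should be taken with $\tau=(\frac12\ 1)$, as above.
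\end{Remark}

\section{Relationships with other proofs}\label{sec:other}

\subsection{Coxeter groups}
The plan of combining the semi-direct product decomposition with finiteness properties of stabilisers in $F$, $T$, and $V$ comes from \cite{NS}. There the groups are made to act on a Davis complex for $\Sym(Z)$, with all transpositions as generators. Since $(x\ z)=(x\ y)(y\ z)(x\ y)$, these do not form a Coxeter system, so that step needs more than the general theory of Coxeter groups. Lemma \ref{lem:delete} takes its place. Proposition \ref{prop:general} also reaches $QT$ and $QV$, because they are point stabilisers in the semi-direct products.

\subsection{Diagram groups}
The proof in \cite{AAF} represents group elements by diagrams over the semigroup presentation $\langle x,a\mid x=xax\rangle$, introducing hybrid diagrams for $QF$ and $QT$. It then uses the associated $\mathrm{CAT}(0)$ cube complexes and the connectivity of their descending links. A general framework for arguments by expansion is developed in \cite{FH}. In the present proof contractibility is immediate, no links are examined, and the inequalities \eqref{eq:delete} serve for all five groups and all dimensions. On the other hand, we do not recover the proper actions on $\mathrm{CAT}(0)$ cube complexes obtained in \cite{AAF}.

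\subsection{Combings and wreath products}
The maps $r_a$ are classical; they are the canonical projections between symmetric groups used by Kerov, Olshanski, and Vershik \cite{KOV}. Lemma \ref{lem:delete} uses them as a bounded combing, in the manner of the proof that combable groups are of type $\F_\infty$ \cite{Alonso}. A metric relative of the lemma is Karlhofer's theorem \cite{Karlhofer} that the asymptotic cones of the infinite symmetric group with the support norm are contractible. Hypotheses like those of Proposition \ref{prop:general} appear in the study of permutational wreath products \cite{BCK} and of finite germ extensions \cite[Theorem 1.1]{BHM}. We do not know of an earlier source for the proposition itself.

\begin{thebibliography}{BMN16}

\bibitem[Alo92]{Alonso}
J.~M. Alonso, \emph{Combings of groups}, Algorithms and classification in combinatorial group theory, Math. Sci. Res. Inst. Publ. 23, Springer, 1992, 165--178.

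\bibitem[AAF18]{AAF}
S.~Audino, D.~R. Aydel, and D.~S. Farley, \emph{Quasi-automorphism groups of type $F_\infty$}, Algebr. Geom. Topol. \textbf{18} (2018); arXiv:1705.01628.

\bibitem[BCK15]{BCK}
L.~Bartholdi, Y.~de Cornulier, and D.~H. Kochloukova, \emph{Homological finiteness properties of wreath products}, Q. J. Math. \textbf{66} (2015), 437--457.

\bibitem[BHM24]{BHM}
J.~Belk, J.~Hyde, and F.~Matucci, \emph{Finite germ extensions}, arXiv:2407.03149.

\bibitem[BMN16]{BMN}
C.~Bleak, F.~Matucci, and M.~Neunh\"offer, \emph{Embeddings into Thompson's group $V$ and $co\mathcal{CF}$ groups}, J. Lond. Math. Soc. (2) \textbf{94} (2016), 583--597.

\bibitem[Bro87]{Brown}
K.~S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem[BG84]{BG}
K.~S. Brown and R.~Geoghegan, \emph{An infinite-dimensional torsion-free $FP_\infty$ group}, Invent. Math. \textbf{77} (1984), 367--381.

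\bibitem[CFP96]{CFP}
J.~W. Cannon, W.~J. Floyd, and W.~R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. (2) \textbf{42} (1996), 215--256.

\bibitem[FH24]{FH}
D.~S. Farley and B.~Hughes, \emph{Finiteness properties of locally defined groups}, J. Comb. Algebra \textbf{8} (2024), 279--357.

\bibitem[Geo08]{Geoghegan}
R.~Geoghegan, \emph{Topological methods in group theory}, Graduate Texts in Mathematics 243, Springer, 2008.

\bibitem[Kar22]{Karlhofer}
B.~Karlhofer, \emph{On conjugation invariant norms, asymptotic cones, metric ultraproducts and contractibility}, arXiv:2203.10889.

\bibitem[KOV04]{KOV}
S.~Kerov, G.~Olshanski, and A.~Vershik, \emph{Harmonic analysis on the infinite symmetric group}, Invent. Math. \textbf{158} (2004), 551--642.

\bibitem[Leh08]{Lehnert}
J.~Lehnert, \emph{Gruppen von quasi-Automorphismen}, Ph.D. thesis, Goethe-Universit\"at Frankfurt, 2008.

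\bibitem[NS14]{NS}
B.~E.~A. Nucinkis and S.~St.~John-Green, \emph{Quasi-automorphisms of the infinite rooted $2$-edge-coloured binary tree}, arXiv:1412.7715. Our references are to the arXiv text.

\end{thebibliography}

\end{document}
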